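\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\head}[1]{\par\vspace{10pt}\noindent{\bf #1:}\ }
\newcommand{\eop}{\hfill$\square$\par\vspace{8pt}}

\begin{document}

\begin{center}
{\bf A COMPLETE MATRIX REALIGNMENT METHOD\\
WITH DIMENSION-FREE ACCURACY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The realignment criterion tests a bipartite state through the singular values of one matrix that depends linearly on the density matrix, but it misses many entangled states. We make the method complete without giving up this form. We take a Kronecker sum of the realigned matrix and normalize it by an explicit, state-independent weight. Its largest singular value is never below the realignment norm, is at most $1$ for separable states, and converges at an explicit rate to $1+2R$, where $R$ is the robustness of entanglement. We also prove that a local Gaussian compression to $r\times r$ dimensions changes the squared Hilbert--Schmidt distance to the separable states by $O(r^{-1/2})$ on average, whatever the original dimensions. Hence a matrix whose size depends only on $\epsilon$ recognizes, with high probability, any state at distance $\epsilon$ from the separable ones. For fixed $\epsilon$ this takes time linear in the size of the density matrix.
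\end{abstract}

\section{Introduction}

Entanglement is the resource behind much of quantum information processing, so it is important to decide whether a given mixed state contains any, and how much. A state of an $m\times n$ system is \emph{separable} if
\begin{equation}
\rho=\sum_i p_i\,|a_i\rangle\langle a_i|\otimes|b_i\rangle\langle b_i|
\end{equation}
for some probabilities $p_i$ and unit vectors $a_i,b_i$. Otherwise it is \emph{entangled} \cite{werner}.

The two classical computable tests are the positive partial transpose ($PPT$) criterion \cite{ppt} and the realignment criterion of Chen and Wu \cite{cw} and Rudolph \cite{rudolph}. The latter says that the sum $N(\rho)$ of the singular values of the realigned density matrix is at most $1$ when $\rho$ is separable. Both were soon understood as linear contraction criteria \cite{contr}. Realignment then led to the correlation matrix criterion \cite{dv}, the enhanced realignment criterion \cite{zhang}, the covariance matrix criterion \cite{cmc}, the family of Sarbicki \textit{et al} \cite{ssc} and entanglement testers \cite{jln}; see \cite{recent} for recent developments. These are necessary conditions for separability. A necessary and sufficient condition is given by the symmetric extension hierarchy \cite{dps}, which solves a semidefinite program at each level. Fraser \textit{et al} \cite{fraser} recently obtained a complete criterion without optimization, in the form of bounds on tensor powers of $\rho$. Its convergence guarantee needs a number of copies that grows with the dimensions. On the algorithmic side, states at a fixed Hilbert--Schmidt distance $\epsilon$ from the separable set can be recognized in quasipolynomial time \cite{bcy}. This was improved to polynomial time by Malavolta \cite{malavolta} and by Jeronimo, Wu and Xu \cite{jwx}, and extended to many parties in \cite{bm}.

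Two gaps remain. First, the complete criteria just mentioned lose the feature that makes realignment simple, namely one explicit matrix, linear in $\rho$, with no free variables. Second, to our knowledge the known polynomial running times have a degree that depends on $\epsilon$. For instance, the program in \cite{jwx} has size $(mn)^{O(1/\epsilon^2)}$.

In this paper we close both gaps. In Section 2 we construct from the realigned matrix a sequence of norms that dominate $N$ and recognize every entangled state (Theorem 1). We then show that a matrix of dimension-independent size suffices at any fixed Hilbert--Schmidt accuracy (Theorem 2). We also prove that every invariant linear contraction is bounded by a constant times the larger of the realignment and partial transpose norms. In Section 3 we treat bound entangled states, on some of which our norms exceed this barrier by an unbounded factor. The last section summarizes the results and their limitations.

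\section{A necessary and sufficient separability criterion based on Kronecker sums of the realigned matrix}

We first fix the notation. Let $2\le m\le n$. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$, and we use standard facts of matrix analysis from \cite{bhatia}. Realignment is the linear map determined by
\[
\widetilde{X\otimes Y}=vec(X)\,vec(Y)^T ,
\]
where $vec$ stacks the columns of a matrix. It only permutes entries, so it preserves the Hilbert--Schmidt inner product. We put $N(X)=\|\widetilde X\|_1$.

The letter $x$ always denotes a pure product state $|a\rangle\langle a|\otimes|b\rangle\langle b|$, and $dx$ is the probability measure for which $a$ and $b$ are independent and uniformly distributed. We have $\widetilde x=\alpha\beta^\dagger$, with unit vectors $\alpha=vec(|a\rangle\langle a|)$ and $\beta=vec(|b\rangle\langle b|)^*$.

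The \emph{robustness} $R(\rho)$ is the least $s\ge0$ such that $\rho=(1+s)\sigma_+-s\sigma_-$ with separable states $\sigma_\pm$. It is an entanglement monotone that vanishes exactly on the separable states \cite{vt}. Put
\begin{equation}\label{gamma}
\Gamma(\rho)=1+2R(\rho)=\max\{\Tr(W\rho):\ W=W^\dagger,\ |\Tr(Wx)|\le1\ \text{for all }x\}.
\end{equation}
The second equality is norm duality, since $1+2R(\rho)$ is the minimum of $\sum_i|c_i|$ over all real expansions $\rho=\sum_ic_ix_i$.

\head{Definition} \emph{Let $k\ge2n$ be an integer, $\ell=m^2k^2$, and $\mathcal H=\C\oplus\C^{m^2}\oplus\C^{n^2}$. For a Hermitian $mn\times mn$ matrix $X$, define a matrix $J(X)$ on $\mathcal H$ and its Kronecker sum $K(X)$ on $\mathcal H^{\otimes\ell}$ by
\[
J(X)=\begin{pmatrix}0&0&0\\0&0&\widetilde X\\0&\widetilde X^\dagger&0\end{pmatrix},\qquad
K(X)=\sum_{j=1}^{\ell}I^{\otimes(j-1)}\otimes J(X)\otimes I^{\otimes(\ell-j)} .
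\]
With $C_k=\binom{m+k-1}{k}^2\binom{n+k-1}{k}^2$, let
\begin{equation}\label{D}
D=\Big(I+2C_k\int\big[K(x)^k-K(x)^{k-2}\big]^2dx\Big)^{1/(2k)} .
\end{equation}
The realignment norm of level $k$ is the largest singular value}
\begin{equation}
N_k(X)=\big\|D^{-1/2}K(X)D^{-1/2}\big\| .
\end{equation}

The weight $D$ depends only on $m,n,k$. The matrix $D^{2k}$ has rational entries. They follow from the formula $\int|a\rangle\langle a|^{\otimes j}da=\Pi_j/\binom{m+j-1}{j}$, where $\Pi_j$ projects onto the symmetric subspace. Our first main result is the following.

\head{Theorem 1} \emph{For every $m\times n$ state $\rho$ and every $k\ge2n$,}
\begin{equation}\label{main}
\max\big\{N(\rho),\ e^{-\delta_k}\Gamma(\rho)\big\}\le N_k(\rho)\le\Gamma(\rho),
\qquad \delta_k=\frac nk\Big[5+2\ln\Big(1+\frac kn\Big)\Big].
\end{equation}
\emph{In particular $N_k(\rho)\to1+2R(\rho)$, and $\rho$ is separable iff $N_k(\rho)\le1$ for all $k\ge 2n$.}

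\head{Proof} The matrix $J(x)$ has simple eigenvalues $1$ and $-1$, and its other eigenvalues vanish. So $K(x)$ has integer spectrum. For every integer $y$,
\begin{equation}\label{scalar}
(y^k-y^{k-2})^2\le y^{2k}\le1+2(y^k-y^{k-2})^2 .
\end{equation}
This is clear for $|y|\le1$. For $|y|\ge2$ it follows from $9/16\le(1-y^{-2})^2\le1$.

\vspace{4pt}\noindent\textsl{(i) $N_k\le\Gamma$.}
Let $\mathcal P$ be the space of functions $x\mapsto\Tr(Mx^{\otimes k})$, with $M$ arbitrary. It has dimension at most $C_k$, because $x^{\otimes k}$ is supported on the product of two symmetric subspaces. Since $\Tr\,x=1$, it contains all polynomials of degree at most $k$ in the entries of $x$.

Let $\{f_i\}$ be an orthonormal basis of $\mathcal P$ in $L^2(dx)$. The sum $\sum_i|f_i(x)|^2$ does not depend on the basis. It is therefore invariant under local unitaries, and so equals the constant $\dim\mathcal P$. By the Cauchy--Schwarz inequality,
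\[
|f(x_0)|^2\le C_k\int|f(x)|^2dx
\]
for all $f\in\mathcal P$ and every pure product state $x_0$. Apply this to each component of $[K(x)^k-K(x)^{k-2}]\xi$, for an arbitrary vector $\xi$, and sum over the components. Together with Eq.~(\ref{scalar}) this gives $K(x_0)^{2k}\le D^{2k}$.

The function $s\mapsto s^{1/(2k)}$ is operator monotone, so $\pm K(x_0)\le|K(x_0)|\le D$. Thus $N_k(x_0)\le1$, and the triangle inequality gives $N_k(\rho)\le\Gamma(\rho)$.

\vspace{4pt}\noindent\textsl{(ii) $N_k\ge N$.}
Let $e_0$ span the first summand of $\mathcal H$, and let $q=m^2$. Write $\Lambda^q$ for the $q$th antisymmetric power. The subspace
\[
\Lambda^q(\C^{m^2}\oplus\C^{n^2})\otimes e_0^{\otimes(\ell-q)}
\]
is invariant under every $K(X)$. On it, the eigenvalues of $K(X)$ are the sums of $q$ distinct members of the list $\pm s_1,\dots,\pm s_q,0,\dots,0$, where the $s_i$ are the singular values of $\widetilde X$.

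For $X=x$ these sums lie in $\{0,\pm1\}$. The integrand of Eq.~(\ref{D}) therefore vanishes on the subspace, and $D=I$ there. For $X=\rho$ the largest sum is $N(\rho)$. Hence $N_k(\rho)\ge N(\rho)$.

\vspace{4pt}\noindent\textsl{(iii) $N_k\ge e^{-\delta_k}\Gamma$.}
Let $W$ attain the maximum in Eq.~(\ref{gamma}). Write the singular value decomposition $\widetilde W=\sum_iw_iu_iv_i^\dagger$, and put $w=\sum_iw_i$.

The $n\times n$ Hermitian matrix $W_a=\langle a|W|a\rangle$ has operator norm at most $1$, and $\alpha^\dagger\widetilde W=vec(W_a)^T$. This and the same argument for subsystem $B$ give
\begin{equation}\label{rows}
\|\widetilde W^\dagger\alpha\|\le\sqrt n,\qquad\|\widetilde W\beta\|\le\sqrt m\le\sqrt n .
\end{equation}
Every $m\times m$ matrix $M$ satisfies $\int|\langle a|M|a\rangle|^2da=(\|M\|_2^2+|\Tr M|^2)/[m(m+1)]$. Summing over the entries of $W_a$, we find
\[
\|W\|_2^2\le m(m+1)\int\|W_a\|_2^2\,da\le m(m+1)n .
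\]
As $\widetilde W$ has rank at most $m^2$,
\begin{equation}\label{w}
w\le m\|W\|_2\le\tfrac54m^2\sqrt n .
\end{equation}

Now define a density matrix on $\mathcal H$ by
\[
\tau=\frac1w\sum_iw_iz_iz_i^\dagger,\qquad z_i=\frac1{\sqrt2}\,(0\oplus u_i\oplus v_i).
\]
For Hermitian $X$,
\begin{equation}\label{mean}
\Tr[\tau J(X)]=\frac1w\,\mathrm{Re}\,\Tr(\widetilde W^\dagger\widetilde X)=\frac{\Tr(WX)}{w}.
\end{equation}
Since $J(x)^2=0\oplus\alpha\alpha^\dagger\oplus\beta\beta^\dagger$, the Cauchy--Schwarz inequality and Eq.~(\ref{rows}) give
\begin{equation}\label{var}
\Tr[\tau J(x)^2]=\frac1{2w}\sum_iw_i\big(|u_i^\dagger\alpha|^2+|v_i^\dagger\beta|^2\big)\le\frac{\sqrt n}{w}.
\end{equation}

Let $y$ be the outcome of measuring $K(x)$ in the state $\tau^{\otimes\ell}$. It is a sum of $\ell$ independent variables with values in $\{0,\pm1\}$. Put $\mu=\ell/w$ and $t=2k/\mu$. By Eq.~(\ref{w}) we have $t\le5\sqrt n/(2k)\le1$, and in particular $\mu\ge1$. From Eqs.~(\ref{mean}) and (\ref{var}) and the inequality $e^t-1-t\le t^2$,
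\[
\E\,e^{\pm ty}\le\Big[1+\frac{\sinh t+\sqrt n\,(\cosh t-1)}{w}\Big]^\ell
\le e^{\mu(t+\sqrt n\,t^2)}\le e^{2k+5n}.
\]
Using $y^{2k}\le[2k/(et)]^{2k}e^{t|y|}$, we obtain $\E\,y^{2k}\le2\mu^{2k}e^{5n}$ for every $x$. Jensen's inequality and Eq.~(\ref{scalar}) now yield
\[
\Tr(\tau^{\otimes\ell}D)\le\big(1+4C_k\mu^{2k}e^{5n}\big)^{1/(2k)}
\le\mu\,(5C_ke^{5n})^{1/(2k)}\le\mu\,e^{\delta_k}.
\]
The last step uses $C_k\le\binom{n+k}{n}^4\le[e(1+k/n)]^{4n}$ and $5\le e^n$.

On the other hand, $\Tr[\tau^{\otimes\ell}K(\rho)]=\mu\Gamma(\rho)$ by Eq.~(\ref{mean}), and $K(\rho)\le N_k(\rho)D$. Therefore $\Gamma(\rho)\le e^{\delta_k}N_k(\rho)$.\eop

Part (ii) shows that the criterion of \cite{cw} is exactly one antisymmetric block of our matrix. The other blocks recognize the states that it misses. The device of bounding a maximum over an orbit by a high moment is due to Barvinok \cite{barvinok}, and a related domination by an average underlies \cite{fraser}. Here the operator root turns such a bound into an inequality that is linear in $\rho$. The test can also be put in the original form of a bound on a sum of singular values.

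\head{Corollary} \emph{Let $\Phi_k(X)=[(\Tr X)D-K(X)]/\Tr D$. For a state $\rho$ the conditions $N_k(\rho)\le1$, $\Phi_k(\rho)\ge0$ and $\|\Phi_k(\rho)\|_1\le1$ are equivalent, and they are invariant under local unitaries. If they hold, then $\|\rho-\sigma\|_1\le e^{\delta_k}-1$ for some separable state $\sigma$.}

\head{Proof} Conjugation by $(1\oplus I\oplus -I)^{\otimes\ell}$ changes the sign of every $K(X)$ and fixes $D$. So $N_k(\rho)\le1$ is equivalent to $K(\rho)\le D$. Since $\Phi_k(\rho)$ is Hermitian with trace $1$, it is positive iff its trace norm is at most $1$.

A local unitary conjugates every $J(X)$ by one fixed unitary. The $\ell$th tensor power of this unitary commutes with $D$, because $dx$ is invariant. Hence $N_k$ is invariant.

Finally, an optimal decomposition in the definition of $R$ gives $\|\rho-\sigma_+\|_1\le2R(\rho)=\Gamma(\rho)-1$. By Theorem 1 this is at most $e^{\delta_k}-1$.\eop

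The matrices above grow with $m$ and $n$. We now remove this dependence when accuracy is measured by
\[
\Delta(\rho)=\min\{\|\rho-\sigma\|_2:\ \sigma\text{ a separable state}\}.
\]
Let $r\ge 2$. Let $Y$ and $Z$ be $r\times m$ and $r\times n$ matrices whose entries are independent centered complex Gaussians of variance $1/r$. They are chosen without knowledge of $\rho$. The \emph{compression} of $\rho$ is the $r\times r$ state
\[
\hat\rho=\frac{(Y\otimes Z)\rho(Y\otimes Z)^\dagger}{\Tr[(Y\otimes Z)\rho(Y\otimes Z)^\dagger]} .
\]
Such sketches have been used to test positivity and estimate eigenvalues \cite{sketch}, and to compress tensors \cite{modewise}. We show that they also preserve the distance to the separable states.

\head{Theorem 2} \emph{There is a universal constant $c$ such that, in all dimensions and for every state $\rho$,}
\begin{equation}\label{jl}
\E\,\big|\Delta(\hat\rho)^2-\Delta(\rho)^2\big|\le\frac{c}{\sqrt r}.
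\end{equation}
\emph{Consequently, for $0<\epsilon\le1$ there are $r=O(\epsilon^{-4})$ and $k=O(\epsilon^{-5}\ln(2/\epsilon))$, independent of $m$ and $n$, with the following properties. If $\rho$ is separable, then $N_k(\hat\rho)\le1$ with probability $1$. If $\Delta(\rho)\ge\epsilon$, then $N_k(\hat\rho)>1$ with probability at least $9/10$.}

\head{Proof} It suffices to prove Eq.~(\ref{jl}) when only subsystem $A$ is compressed. The argument does not use $m\le n$, so we may then condition on $Y$ and apply it to subsystem $B$. Thus let
\[
\rho'=(Y\otimes I)\rho(Y\otimes I)^\dagger,\qquad p=\Tr\rho',\qquad\hat\rho=\rho'/p .
\]
All implied constants below are universal.

\vspace{4pt}\noindent\textsl{(i) A formula for $\Delta$.}
Let $\mathcal S$ be the convex hull of $0$ and the pure product states, and define
\[
g(X)=\max_{\sigma\in\mathcal S}\big[2\Tr(X\sigma)-\Tr\sigma^2\big].
\]
Adding $(1-\Tr\sigma)I/(mn)$ to $\sigma\in\mathcal S$ produces a separable state. It also replaces $\rho-\sigma$ by its traceless part, which has no larger Hilbert--Schmidt norm. Therefore
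\begin{equation}\label{dg}
\Delta(\rho)^2=\min_{\sigma\in\mathcal S}\|\rho-\sigma\|_2^2=\Tr\rho^2-g(\rho)\in[0,1].
\end{equation}
The value of $g$ is unchanged by a local isometric embedding. Indeed, projecting $\sigma$ back onto the embedded space keeps it in $\mathcal S$, preserves $\Tr(X\sigma)$, and does not increase $\Tr\sigma^2$. It is also clear that
\begin{equation}\label{lip}
|g(X)-g(X')|\le2\max_x|\Tr[x(X-X')]| .
\end{equation}

\noindent\textsl{(ii) Trace and purity.}
Put $G=Y^\dagger Y$. Wick's formula gives
\[
\E\,G^{\otimes j}=\sum_{\pi\in S_j}r^{\mathrm{cyc}(\pi)-j}U_\pi ,
\]
where $U_\pi$ permutes the tensor factors and $\mathrm{cyc}(\pi)$ is the number of cycles. So $\|\E\,G^{\otimes j}-I\|=O(1/r)$ for $j\le4$.

We have $p=\Tr(\rho_AG)$. Also $\Tr\rho'^2=\Tr(MG^{\otimes2})$, where $M$ is obtained by multiplying $\rho^{\otimes2}$ by the swap of the two copies and tracing out both systems $B$. Here $\|M\|_1\le1$ and $\Tr M=\Tr\rho^2$. Taking first and second moments, we get
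\begin{equation}\label{pur}
\E\,(p-1)^2\le1/r,\qquad\E\,(\Tr\rho'^2-\Tr\rho^2)^2=O(1/r).
\end{equation}

\noindent\textsl{(iii) Comparison of $Y$ with an isometry.}
Work in an eigenbasis of $\rho_A$, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$, so that $\lambda_j\le1/j$. This does not alter the distribution of $Y$.

Apply the Gram--Schmidt process to the first $s=\min(r,m)$ columns of $Y$. If $m>r$, enlarge $\C^r$ to $\C^m$ and complete the resulting vectors to an orthonormal basis. In either case we obtain $Y=VQ$, where $V$ is an isometry and $Q$ is an upper triangular $m\times m$ matrix whose rows beyond the $s$th vanish.

By unitary invariance of each column of $Y$, the entries $Q_{ij}$ with $i<j$ and $i\le s$ are independent complex Gaussians of variance $1/r$. For $j\le s$ we have $Q_{jj}>0$, and $Q_{jj}^2$ is the squared length of a Gaussian vector in $r-j+1$ dimensions. Thus $Q_{jj}^2=1-(j-1)/r+\xi_j$ with $\E\,\xi_j^2\le1/r$. We claim that
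\begin{equation}\label{eta}
\eta=\|(Y-V)\rho_A^{1/2}\|=\|(Q-I)\rho_A^{1/2}\|\quad\text{satisfies}\quad\E\,\eta=O(r^{-1/2}).
\end{equation}

First consider the diagonal part of $(Q-I)\rho_A^{1/2}$. For $j>r$ its entries have modulus $\sqrt{\lambda_j}\le r^{-1/2}$. For $j\le s$ their modulus is at most
\[
\sqrt{\lambda_j}\,|Q_{jj}^2-1|\le r^{-1/2}+\Big(\sum_{i\le s}\lambda_i\xi_i^2\Big)^{1/2}.
\]
So the diagonal part has expected norm at most $2r^{-1/2}$.

For the off-diagonal part we use Lata{\l}a's theorem \cite{latala}. It states that a real matrix with independent centered entries $h_{ij}$ has expected operator norm at most a universal constant times
\[
\max_i\Big(\sum_j\E h_{ij}^2\Big)^{1/2}+\max_j\Big(\sum_i\E h_{ij}^2\Big)^{1/2}+\Big(\sum_{i,j}\E h_{ij}^4\Big)^{1/4}.
\]
We apply it to the real and imaginary parts separately. Column $j$ has fewer than $j$ nonzero entries, each of variance at most $\lambda_j/r$. The three sums are therefore at most
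\[
\sum_j\frac{\lambda_j}{r}=\frac1r,\qquad\frac{j\lambda_j}{r}\le\frac1r,\qquad 3\sum_j\frac{j\lambda_j^2}{r^2}\le\frac3{r^2}.
\]
This proves Eq.~(\ref{eta}).

\vspace{4pt}\noindent\textsl{(iv) Conclusion.}
For unit vectors $a$ and $b$,
\[
\Big|\,\|\rho^{1/2}(Y^\dagger a\otimes b)\|-\|\rho^{1/2}(V^\dagger a\otimes b)\|\,\Big|
\le\|\rho_A^{1/2}(Y-V)^\dagger a\|\le\eta .
\]
The two norms on the left are at most $\sqrt p$ and $1$. Their squares are the overlaps of $x$ with $\rho'$ and with $(V\otimes I)\rho(V\otimes I)^\dagger$. By Eq.~(\ref{lip}) and the invariance of $g$ under embeddings,
\begin{equation}\label{gg}
|g(\rho')-g(\rho)|\le2\eta(1+\sqrt p).
\end{equation}
Passing from $\rho'$ to $\hat\rho$ changes $g$ by at most $2|p-1|$ and the purity by at most $|p^2-1|$. When $p\le2$, Eq.~(\ref{dg}) therefore gives
\[
|\Delta(\hat\rho)^2-\Delta(\rho)^2|\le|\Tr\rho'^2-\Tr\rho^2|+5|p-1|+5\eta .
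\]
The event $p>2$ has probability at most $1/r$, and the left side never exceeds $1$. Now Eq.~(\ref{jl}) follows from Eqs.~(\ref{pur}) and (\ref{eta}).

We return to the compression of both subsystems. If $\rho$ is separable then so is $\hat\rho$, and $N_k(\hat\rho)\le1$. If $\Delta(\rho)\ge\epsilon$ and $r\ge(14c)^2\epsilon^{-4}$, Markov's inequality gives $\Delta(\hat\rho)\ge\epsilon/2$ with probability at least $9/10$. Choose $k=O(r\epsilon^{-1}\ln(2/\epsilon))$ so that $e^{\delta_k}-1<\epsilon/2$ for an $r\times r$ system. Since $\|\cdot\|_2\le\|\cdot\|_1$, the Corollary then forces $N_k(\hat\rho)>1$.\eop

The test of Theorem 2 asks whether $\Phi_k[(Y\otimes Z)\rho(Y\otimes Z)^\dagger]\ge0$. This matrix is linear in $\rho$ and is determined by $r^4$ expectation values. Computing them takes $O(r^4m^2n^2)$ arithmetic operations, and the remaining work depends on $\epsilon$ alone. For fixed $\epsilon$ the cost is thus linear in the number of entries of $\rho$.

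The compression also speeds up other tests. In \cite{jwx} it is shown that a state with a Bose-symmetric extension to $j$ copies of each subsystem has $\Delta=O(j^{-1/2})$. Running that test on $\hat\rho$ instead of $\rho$ lowers its cost from $(mn)^{O(1/\epsilon^2)}$ to
\begin{equation}
\mathrm{poly}(1/\epsilon)\,m^2n^2+\exp\big[O(\epsilon^{-2}\ln(2/\epsilon))\big],
\end{equation}
at the price of a one-sided error probability.

In \cite{cw} the size of $N(\rho)$ was also proposed as an estimate of the degree of entanglement. Theorem 1 makes such an estimate asymptotically exact by using the largest singular value. The next result shows that no invariant sum of singular values can do this.

\head{Proposition} \emph{Let $\Phi$ be a linear map from the $mn\times mn$ matrices to matrices of any size. Suppose that $\|\Phi(x)\|_1\le1$ for all pure product states, and that $\|\Phi(\rho)\|_1$ is invariant under local unitaries. Then, for a universal constant $c'$ and every state $\rho$,}
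\begin{equation}\label{barrier}
\|\Phi(\rho)\|_1\le c'\max\{N(\rho),\|\rho^{T_B}\|_1\}.
\end{equation}

\head{Proof} An entry of a matrix $X$ has four indices ${\bf j}=(j_1,\dots,j_4)$, a row and a column index for each subsystem. For $S\subseteq\{1,2,3,4\}$, let $X_S$ be the rearrangement of $X$ in which the indices in $S$ label rows and the others label columns.

We use the multilinear Khintchine inequality of Haagerup and Pisier \cite[Theorem 3.6]{hp}. Any finite family of matrices $\xi_{\bf j}$ can be written as $\xi_{\bf j}=\sum_S\xi^S_{\bf j}$ so that
\[
\sum_S\big\|[\xi^S_{\bf j}]_S\big\|_1\le c_0\,\E\Big\|\sum_{\bf j}\omega^1_{j_1}\omega^2_{j_2}\omega^3_{j_3}\omega^4_{j_4}\,\xi_{\bf j}\Big\|_1 .
\]
Here $[\,\cdot\,]_S$ is the block matrix arranged according to $S$, the $\omega$'s are independent uniform phases, and $c_0$ is universal.

Take for $\xi_{\bf j}$ the images of the matrix units under $\Phi$. The random sum is then $\Phi(M\otimes M')$, where $M$ and $M'$ have rank one and trace norms $m$ and $n$. Diagonalizing their Hermitian and anti-Hermitian parts shows that $\|\Phi(M\otimes M')\|_1\le4mn$. Singular value decompositions of the block matrices now give
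\begin{equation}\label{dec}
\Phi(X)=\sum_iL_i\,X_{S_i}\,L_i',\qquad\sum_i\|L_i\|_2\|L_i'\|_2\le4c_0mn .
\end{equation}

Let $\rho^0=\rho-\rho_A\otimes I/n-I/m\otimes\rho_B+I/(mn)$, whose partial traces vanish. The left singular vectors of $\rho^0_S$ with nonzero singular value lie in one irreducible representation of $U(m)\times U(n)$. For each subsystem its factor is the trivial representation, the defining one or its conjugate, or the traceless matrices. The same holds for the right singular vectors. The product of the two dimensions is at least $(m^2-1)(n^2-1)\ge(3mn/4)^2$.

If $u$ is a unit vector in an irreducible representation of dimension $d_1$, Schur's lemma shows that the average of $\|Lu\|^2$ over the orbit of $u$ is at most $\|L\|_2^2/d_1$. Expand each $\rho^0_{S_i}$ in singular vectors, average Eq.~(\ref{dec}) over local unitaries, and use the Cauchy--Schwarz inequality. The three product states in $\rho-\rho^0$ each contribute at most $1$, both under $\Phi$ and under any rearrangement. We obtain
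\[
\|\Phi(\rho)\|_1\le3+\tfrac{16}{3}c_0\max_S\|\rho^0_S\|_1\le3+\tfrac{16}{3}c_0\big(3+\max_S\|\rho_S\|_1\big).
\]

It remains to bound $\|\rho_S\|_1$. For $|S|=0,4$ it equals $\|\rho\|_2\le1$. For $|S|=2$ it equals $1$, $N(\rho)$ or $\|\rho^{T_B}\|_1$. For $|S|=1,3$ it equals $\Tr(\Tr_B\rho^2)^{1/2}$, up to exchanging the subsystems.

In the last case put $\kappa=\Tr_B|\rho^{T_B}|$. The maps $X\mapsto(\Tr X)I\pm X^T$ are completely positive, so $\rho\le\kappa\otimes I$. Taking inverses on the support, we have $\Tr[(\kappa^{-1}\otimes I)\rho^2]\le1$. The Cauchy--Schwarz inequality gives
\[
\Tr(\Tr_B\rho^2)^{1/2}\le(\Tr\kappa)^{1/2}=\|\rho^{T_B}\|_1^{1/2}.
\]
Since $\|\rho^{T_B}\|_1\ge1$, Eq.~(\ref{barrier}) follows.\eop

\section{Application to bound entangled states}

By Theorem 1, every entangled state is recognized as soon as $\delta_k<\ln\Gamma(\rho)$. This includes the two-qubit states that escape the test in \cite{cw}. We illustrate the bound on two known families that pass both the $PPT$ and the realignment criteria.

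\vspace{10pt}\noindent\emph{Example 1:} Breuer's $d\times d$ bound entangled states

Let $d\ge4$ be even, $U$ a real antisymmetric orthogonal matrix, $|\psi\rangle=\sum_{i,j}U_{ij}|ij\rangle$, and $F$ the swap. Following \cite{breuer}, consider
\[
\rho=\frac{I+H}{d(d+2)},\qquad H=F+|\psi\rangle\langle\psi| .
\]
This state is $PPT$, because $F^{T_B}\ge0$ and $(|\psi\rangle\langle\psi|)^{T_B}\ge-I$.

The singular values of $\widetilde\rho$ are those of the map
\[
X\mapsto\frac{(\Tr X)I+X+U^TX^TU}{d(d+2)}.
\]
The unitary involution $X\mapsto U^TX^TU$ has a fixed space of dimension $d(d-1)/2$, which contains $I$. Hence $N(\rho)=d/(d+2)<1$. Both marginals are maximally mixed and $N(\rho-I/d^2)=N(\rho)-1/d<1-1/d$, so the enhanced criterion \cite{zhang} also fails.

The vectors $a$ and $U^Ta^*$ are orthonormal, so $\Tr(Hx)=|\langle a|b\rangle|^2+|a^TUb|^2$ lies in $[0,1]$. Also $\Tr(H\rho)=2d/(d+2)$. Taking $W=2H-I$ in Eq.~(\ref{gamma}) gives
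\[
N_k(\rho)\ge e^{-\delta_k}\,\frac{3d-2}{d+2}\ge\frac53\,e^{-\delta_k}.
\]
At $k=25d$ we have $\delta_k=(5+2\ln26)/25<1/2<\ln(5/3)$, so the state is recognized.

\vspace{10pt}\noindent\emph{Example 2:} Random $d\times d$ bound entangled states

Let $G$ be a centered Gaussian traceless Hermitian matrix of order $d^2$, with $\E[\Tr(GX)]^2=\|X\|_2^2/d^2$ for traceless Hermitian $X$. The matrix $G^{T_B}$ has the same distribution. With probability tending to $1$ as $d\to\infty$,
\[
\|G\|\le 3,\quad\|G^{T_B}\|\le3,\quad\Tr G^2=(1+o(1))d^2,\quad\max_x|\Tr(Gx)|=O(d^{-1/2}).
\]
These estimates are standard \cite{random}. The last one is a union bound over a net of $e^{O(d)}$ product states.

Thus $\rho=(I+G/3)/d^2$ is a $PPT$ state with
\[
N(\rho)\le\frac1d+\frac{\|G\|_2}{3d}=\frac13+o(1).
\]
By the Proposition, every invariant linear contraction gives it a value of at most $c'$. But $\Tr(G\rho)=1/3+o(1)$, so $\Gamma(\rho)=\Omega(\sqrt d)$. Since $\delta_{2d}<4$, already the lowest level of Theorem 1 gives $N_{2d}(\rho)=\Omega(\sqrt d)$.

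\head{Remark 1} The proof of Eq.~(\ref{jl}) treats one subsystem at a time, and $b$ may be a product vector of any number of other subsystems. It therefore applies to the distance from the fully separable states of $\nu$ parties, with error $O(\nu/\sqrt r)$. For fixed $\nu$ and $\epsilon$, the multipartite problem of \cite{bm} can thus also be solved for density matrices in randomized linear time.

\head{Remark 2} Randomness can be avoided if the compression may depend on $\rho$, by a spectral truncation like the one used in the analysis of \cite{jwx}. In Eq.~(\ref{gg}) take $V=I$, and let $Y$ project onto the $r$ leading eigenvectors of $\rho_A$. Then $\eta\le r^{-1/2}$. Repeating this for $B$ gives an operator $\rho''$ on a system of size at most $r\times r$ with
\[
\big|\Delta(\rho)^2-\Tr\rho^2+g(\rho'')\big|\le8/\sqrt r .
\]
So $\Delta(\rho)$ can be approximated deterministically in a time that is a polynomial of fixed degree in $mn$, times a power of $1/\epsilon$, plus a function of $\epsilon$ alone.

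\section{Summary and discussion}

We have extended the realignment criterion to a necessary and sufficient one. Each level requires one singular value of an explicit matrix that is linear in the state, and each level contains the original test as a block. In the limit, the realignment estimate of the degree of entanglement becomes the exact robustness. After a local random compression, the matrix size needed for a given Hilbert--Schmidt accuracy no longer depends on the dimensions. This reduces the running time at fixed accuracy from polynomial to linear.

The matrices are nevertheless very large. Since $K(X)$ is the natural action of $J(X)$ on a tensor power, they split into blocks labeled by Young diagrams. For fixed $m$ and $n$ the number and size of the distinct blocks are polynomial in $k$, but the levels certified here are far beyond numerical reach, and semidefinite programs remain the practical choice for small systems. Some rapid growth is to be expected, because separability is NP-hard at inverse polynomial accuracy \cite{hard}. Also, Theorem 2 concerns the Hilbert--Schmidt distance only, which is small for all very mixed states. We leave open whether a few small blocks with better weights already go beyond the $PPT$ and realignment criteria, and whether $r=O(\epsilon^{-2})$ suffices in Theorem 2.

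\end{document}
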